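\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathbf{I}_D}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tN}{\widetilde N}
\newcommand{\per}{\mathcal{I}_T}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\re}{Re}

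\title{Whittle estimation of Hawkes processes with arbitrarily heavy tails and growing frequency bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Whittle estimator of a stationary multivariate Hawkes process is known to be asymptotically normal when the frequency band is bounded and the kernels have a moment of order greater than $1/2$. We replace the moment assumption by a summability condition on dyadic blocks of the kernels, and we require no H\"older continuity in the frequency. The condition holds for every eventually monotone kernel, however heavy its tail, and so for all Mittag-Leffler and Omori kernels. It is best possible among bounds on these blocks: without it, the estimator can converge arbitrarily slowly. We show that the debiased Whittle estimator is asymptotically normal with no tail condition at all. Finally, if the Fourier transforms of the kernels and of their parameter derivatives decay with an exponent greater than $2/3$, we allow the band to grow at any rate. Both estimators then have the influence function of a weighted least squares estimator.
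\end{abstract}

\section{Introduction}
Hawkes processes \citep{Hawkes1971} describe events that trigger further events. In seismology and finance the triggering effect often fades like a small power of the lag, and the exact likelihood then involves every pair of events. The Whittle likelihood \citep{Whittle1953} is an attractive substitute, since it uses only Fourier transforms of the data and of the kernels. For the Mittag-Leffler kernels of the fractional Hawkes process \citep{Chen2021}, these transforms are elementary although the kernels are not.

The spectral theory of point process estimators begins with \citet{Brillinger1972}, \citet{Tuan1981} and \citet{Eichler1995}. More recently, \citet{Cheysson2022} treated binned Hawkes processes and \citet{Yang2026} treated spatial processes, in both cases through strong mixing. \citet{Jung2026} use the binned approach for exponential kernels. The strongest result we know for heavy tails is due to \citet{Tang2026}. They observe the process on $[0,T]$, use the first $M_T$ Fourier frequencies, and prove consistency with no tail condition. Their Theorem 3.3 gives asymptotic normality under three further hypotheses: the kernels have a moment of order greater than $1/2$; the gradient of the inverse spectral density is H\"older continuous in the frequency with exponent greater than $1/2$; and $M_T/T=L+o(T^{-1/2})$ for a finite $L$. Their simulations include Mittag-Leffler exponents $0.4$ and $0.5$ and the choice $M_T=\lfloor T\log T\rfloor$, none of which that theorem covers.

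Several ideas used below come from neighbouring problems. A half-moment condition also appears in the classical theory of linear time series \citep{Hannan1973}. For linear processes with independent innovations, \citet{Giraitis2013} replaced it by a bound on the derivative of the transfer function; as we do, they compare sums over Fourier frequencies with sums, and not with integrals. The debiased Whittle likelihood is due to \citet{Sykulski2019}; see also \citet{Guillaumin2022} and \citet{Yang2026}. The relation between spectral and time-domain contrasts for point processes goes back to \citet{Tuan1981}. Least squares for Hawkes processes is studied by \citet{Reynaud2010}, and central limit theorems (CLTs) are given by \citet{DavisKresin2026} for compactly supported kernels and by \citet{Poignard2026} for sums of exponentials.

This paper removes the three hypotheses above. Its contributions are the following.
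\begin{enumerate}
\item On a bounded band, we prove asymptotic normality of the Whittle estimator under a tail condition (T) that implies no moment of any positive order (Theorem~\ref{thm:fixed}). For the univariate fractional Hawkes process we verify every assumption, for every exponent in $(0,1)$ (Corollary~\ref{cor:frac}).
\item We show that (T) is sharp, and that under stationarity alone the Whittle estimator has no rate of convergence (Theorem~\ref{thm:sharp}).
\item We prove that the debiased Whittle estimator is asymptotically normal with no condition on the tails (Theorem~\ref{thm:fixed}).
\item For kernels that are not too singular, we obtain the limit law of both estimators when $M_T/T\to\infty$ at an arbitrary rate (Theorem~\ref{thm:growing}). This rests on a CLT for the spectral empirical process over unbounded bands (Theorem~\ref{thm:clt}).
\end{enumerate}

Section~\ref{sec:prelim} introduces the model and the tail conditions. Section~\ref{sec:main} treats the spectral empirical process and then the estimators, first on bounded and then on growing bands. Section~\ref{sec:examples} applies the results to power-law kernels, and Section~\ref{sec:discussion} describes what remains open. The longer proofs are in the Appendices.

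\section{Hawkes processes, tail conditions and notation}\label{sec:prelim}
We recall the model and its clusters, define the periodogram, and state the tail conditions. Throughout, $|\cdot|$ is the Euclidean or Frobenius norm, $\hat h(\omega)=\int e^{-\ii\omega u}h(u)\dd u$, and $C$ and $c_0$ are positive constants that do not depend on $T$.

\begin{definition}[Stationary Hawkes process]
Let $\mu_i>0$ and $\nu_{ij}\ge0$ for $i,j=1,\dots,D$, and suppose that the spectral radius of $\nu$ is smaller than $1$. Let $g_{ij}$ be probability densities on $(0,\infty)$, and put $K=(\nu_{ij}g_{ij})$. The Hawkes process $N=(N_1,\dots,N_D)^\top$ is the stationary point process with conditional intensity
\[
\lambda^*(t)=\mu+\int_{(-\infty,t)}K(t-s)\,\dd N(s).
\]
By \emph{the kernels} we mean those $g_{ij}$ for which $\nu_{ij}>0$.
\end{definition}

The mean intensity is $\lambda=(\Id-\nu)^{-1}\mu$, and we put $\Lambda=\Diag(\lambda)$. The centred process and the innovation martingale are
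\[
\dd\tN(t)=\dd N(t)-\lambda\,\dd t,\qquad \dd W(t)=\dd N(t)-\lambda^*(t)\dd t=\dd\tN(t)-\Big(\int K(t-s)\dd\tN(s)\Big)\dd t .
\]

The process is a Poisson superposition of independent clusters \citep{HawkesOakes1974}. Let $\mathcal C_l$ be a cluster whose ancestor has type $l$ and is born at time $0$, and let $\tau_x$ be the birth time of $x\in\mathcal C_l$. For a functional $F$ of the cluster, write $\langle F\rangle=\sum_l\mu_l\E F(\mathcal C_l)$. The genealogy is a subcritical Galton--Watson tree with Poisson offspring, so $\nn_s=\langle|\mathcal C|^s\rangle$ is finite for every $s$. By Campbell's theorem, the cumulant measures of $N$ are
\begin{equation}\label{eq:cum}
C_{j_1\cdots j_s}(A)=\int_\R\big\langle\#\{(x_1,\dots,x_s)\in\mathcal C^s:\ x_r\text{ has type }j_r,\ (y+\tau_{x_r})_{r\le s}\in A\}\big\rangle\,\dd y ;
\end{equation}
see \citet{Jovanovic2015} and \citet[Proposition 2.1]{Tang2026}. We use two consequences of this description.
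\begin{itemize}
\item[(C1)] Each $C_{j_1\cdots j_s}$ is nonnegative, and its one-dimensional marginals are at most $\nn_s$ times Lebesgue measure.
\item[(C2)] Given the genealogy and $x\ne y$, the difference $\tau_x-\tau_y$ has a density $h_1*\dots*h_n$ with $1\le n\le|\mathcal C|$. Each $h_r$ is a kernel or its reflection, and corresponds to an edge of the path from $x$ to $y$.
\end{itemize}

Let $C^{\rm red}_{j_1\cdots j_s}$ be the reduced cumulant measure, in the variables $t_r-t_s$, $r<s$, and let $f_{j_1\cdots j_s}$ be its Fourier transform. For $s=2$ the matrix of reduced measures is $\Lambda\delta_0+\gamma(u)\dd u$ with $\gamma$ integrable. Its transform is the spectral density matrix \citep[Example 8.3(c)]{DVJ2003}
\[
f=R\Lambda R^H,\qquad R=(\Id-\hat K)^{-1}.
\]

Put $\omega_p=2\pi p/T$, $J_T(\omega)=T^{-1/2}\int_0^Te^{-\ii\omega t}\dd N(t)$ and $\per=J_TJ_T^H$. Let $\hat\lambda=N([0,T])/T$ and $\hat\Lambda=\Diag(\hat\lambda)$. For $p\neq0$ we may replace $N$ by $\tN$ in $J_T(\omega_p)$. Hence $\E\per(\omega_p)=\bar f_T(\omega_p)$, where
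\begin{equation}\label{eq:fejer}
\bar f_T=F_T*f=f-\widehat{w_T\gamma},\qquad F_T(x)=\frac{2\sin^2(Tx/2)}{\pi Tx^2},\qquad w_T(u)=\min\{1,|u|/T\}.
\end{equation}
The Fej\'er kernel $F_T$ is a probability density, and $\bar f_T\to f$ uniformly.

\begin{definition}[Tail conditions]
For a kernel $g$ and integers $n,j\ge0$, put $g[n]=\int_n^{n+1}g$ and
\[
a_j(g)=\Big(2^j\sum_{2^j\le n<2^{j+1}}g[n]^2\Big)^{1/2},\qquad a_j^*(g)=\Big(2^j\int_{2^j}^{2^{j+1}}g^2\Big)^{1/2}.
\]
Condition (T) holds if $\sum_ja_j(g)<\infty$ for every kernel. Condition (T$^*$) holds if $g\in L^2$ and $\sum_ja_j^*(g)<\infty$ for every kernel.
\end{definition}

Condition (T$^*$) says that $\hat g$ lies in the Besov space $B^{1/2}_{2,1}$. Condition (T) is weaker, since $a_j\le a_j^*$, and it ignores local singularities.

\begin{proposition}\label{prop:tail}
(a) If $\int x^{1/2}g(x)\dd x<\infty$, then $\sum_ja_j(g)<\infty$.
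(b) If $g(x)\le\bar g(x)$ for all large $x$, with $\bar g$ nonincreasing and integrable at infinity, then $\sum_j a_j(g)<\infty$. If in addition $g\in L^2$, then $\sum_ja_j^*(g)<\infty$.
\end{proposition}
\begin{proof}
For (a), use $a_j(g)\le2^{j/2}\int_{2^j}^{2^{j+1}}g$. For (b), we have $a_j(g)\le a_j^*(g)\le2^j\bar g(2^j)\le2\int_{2^{j-1}}^{2^j}\bar g$ for large $j$.
\end{proof}

\section{Spectral empirical process and Whittle estimation}\label{sec:main}
At the true parameter, the Whittle score is a weighted sum of the differences $\per(\omega_p)-f(\omega_p)$. Section~\ref{sec:sep} controls its fluctuation and its mean separately, and only the mean needs a tail condition. Sections~\ref{sec:fixed} and~\ref{sec:growing} draw the consequences for the estimators.

\subsection{Spectral empirical process}\label{sec:sep}
Write $S_T[h]=T^{-1}\sum_{p=1}^{M_T}h(\omega_p)$. For a Hermitian matrix function $\Phi$, define
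\[
A_T(\Phi)=S_T[\tr(\Phi\,\per)],\qquad A_T^\circ(\Phi)=S_T[\tr(\Phi(\per-\hat\Lambda))].
\]
The second statistic omits the terms in which an event is paired with itself. Let $\Phi^\sharp$ be the step function equal to $\Phi(\omega_p)$ on $(\omega_{p-1},\omega_p]$ for $1\le p\le M_T$, and to zero elsewhere. Then $S_T[|\Phi|^r]=(2\pi)^{-1}\|\Phi^\sharp\|_r^r$. For Hermitian $\Phi,\Phi'\in L^1\cap L^2(0,\infty)$, put
\begin{align*}
V(\Phi,\Phi')&=\frac1{2\pi}\int_0^\infty\tr(\Phi f\Phi'f)\,\dd\omega\\
&\quad+\frac1{(2\pi)^2}\sum_{j_1,\dots,j_4}\int_0^\infty\!\!\int_0^\infty\Phi_{j_2j_1}(\omega)\Phi'_{j_4j_3}(\omega')f_{j_1j_2j_3j_4}(\omega,-\omega,\omega')\,\dd\omega\,\dd\omega'.
\end{align*}

\begin{theorem}[CLT with arbitrary bandwidth]\label{thm:clt}
Let $M_T$ be arbitrary, and let $\Phi_T$ be deterministic Hermitian weights.
\begin{enumerate}[(a)]
\item We have $T\var A_T(\Phi_T)\le C(\|\Phi_T^\sharp\|_1+\|\Phi_T^\sharp\|_2)^2$. If $\Phi_T^\sharp\to\Phi$ in $L^1\cap L^2$, then
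\[
\sqrt T\big(A_T(\Phi_T)-\E A_T(\Phi_T)\big)\Rightarrow N(0,V(\Phi,\Phi)).
\]
\item Suppose the kernels are in $L^3$. Then $T\var A_T^\circ(\Phi_T)\le C(\|\Phi_T^\sharp\|_{3/2}+\|\Phi_T^\sharp\|_2)^2$. If $\Phi_T^\sharp$ converges in $L^{3/2}\cap L^2$, then
\[
\sqrt T\big(A_T^\circ(\Phi_T)-\E A_T^\circ(\Phi_T),\ \hat\lambda-\lambda\big)
\]
converges in law to a centred Gaussian vector, and its covariance matrix converges to that of the limit.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:clt}. By linearity, the theorem applies jointly to finitely many weights. For a fixed continuous weight on a bounded band, (a) is the finite-dimensional part of Theorem 3.1 of \citet{Tang2026}.

Part (b) also has a functional form. On a compact rectangle $\Theta\subset\R^d$, the fundamental theorem of calculus, applied in each coordinate, gives
\begin{equation}\label{eq:sobolev}
\sup_\Theta|h|\le C\sum_{\alpha\in\{0,1\}^d}\int_\Theta|\partial^\alpha h|\,\dd\theta .
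\end{equation}

\begin{corollary}
Let the kernels be in $L^3$ and let $M_T/T\to\infty$. Suppose that $\Phi_\theta(\omega)$ and its $\theta$-derivatives up to order $d+1$ are jointly continuous and bounded by $C(1+\omega)^{-\kappa}$, with $\kappa>2/3$. Then $X_T(\theta)=\sqrt T(A_T^\circ(\Phi_\theta)-\E A_T^\circ(\Phi_\theta))$ converges weakly in $C(\Theta)$ to a Gaussian process.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:clt}(b) gives the finite-dimensional limits. With \eqref{eq:sobolev} it also gives $\E\sup_\Theta|\nabla X_T|\le C$, and hence tightness.
\end{proof}

We turn to the mean. Put $\Delta_T^2=\sum_{p=1}^{M_T}|\bar f_T(\omega_p)-f(\omega_p)|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\sqrt T\,\big|S_T[\tr(\Phi(\bar f_T-f))]\big|\le\Delta_T\|\Phi^\sharp\|_2 .
\end{equation}

\begin{theorem}[Bias of the periodogram]\label{thm:bias}
If $M_T=O(T)$, then
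\[
\Delta_T\le C\Big(T^{-1/2}+\max_g\sum_{j\ge0}\min\{1,2^j/T\}^{1/2}a_j(g)\Big),
\]
where the maximum is over the kernels. If the kernels are in $L^2$, the same bound holds for every $M_T$ with $a_j^*$ in place of $a_j$. In particular, $\Delta_T\to0$ under (T) when $M_T=O(T)$, and under (T$^*$) for every $M_T$.
\end{theorem}

The proof is in Appendix~\ref{app:bias}. A bound on $\max_p|\bar f_T(\omega_p)-f(\omega_p)|$ would lead back to a moment condition. The gain comes from summing squares: for a monotone kernel, the largest errors occur at only a few frequencies.

\subsection{Whittle estimators on a bounded band}\label{sec:fixed}
Let $\{\Psi_\theta:\theta\in\Theta\}$ be a model for $f$, and put $\bar\Psi_{\theta,T}=F_T*\Psi_\theta$. The Whittle estimator $\hat\theta_W$ and the debiased Whittle estimator $\hat\theta_{\rm deb}$ are measurable minimisers over $\Theta$ of
\[
l_W(\theta)=S_T\big[\tr(\Psi_\theta^{-1}\per)+\log\det\Psi_\theta\big],\qquad
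l_{\rm deb}(\theta)=S_T\big[\tr(\bar\Psi_{\theta,T}^{-1}\per)+\log\det\bar\Psi_{\theta,T}\big].
\]
In proofs that cover both, $(l,\tilde\theta,\Psi_\theta^T)$ denotes either $(l_W,\hat\theta_W,\Psi_\theta)$ or $(l_{\rm deb},\hat\theta_{\rm deb},\bar\Psi_{\theta,T})$. Differentiation gives
\begin{equation}\label{eq:score}
\partial_al(\theta)=S_T\big[\tr\big(\partial_a(\Psi_\theta^T)^{-1}\,(\per-\Psi_\theta^T)\big)\big].
\end{equation}
For Hermitian $X,Y$ with eigenvalues in a fixed compact subset of $(0,\infty)$, diagonalising $X^{-1/2}YX^{-1/2}$ shows that
\begin{equation}\label{eq:kl}
\tr(X^{-1}Y)-\log\det(X^{-1}Y)-D\ge c_0|X-Y|^2 .
\end{equation}

\begin{assumption}\label{as:fixed}
Let $0<L<\infty$.
\begin{enumerate}[(1)]
\item $\Theta\subset\R^d$ is compact, and $f=\Psi_{\theta_0}$ for an interior point $\theta_0$. The matrix $\Psi_\theta(\omega)$ is Hermitian and jointly continuous, with eigenvalues in a fixed compact subset of $(0,\infty)$.
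\item For $\theta$ in a closed ball around $\theta_0$, the first two $\theta$-derivatives of $\Psi_\theta(\omega)$ exist and are jointly continuous. For statements about $\hat\theta_{\rm deb}$, they are also bounded.
\item If $\theta\ne\theta_0$, then $\Psi_\theta\not\equiv f$ on $[0,2\pi L]$. With $\Phi_a=\partial_a\Psi_{\theta}^{-1}|_{\theta=\theta_0}$, the matrix with entries $\Gamma_{ab}=(2\pi)^{-1}\int_0^{2\pi L}\tr(\Phi_af\Phi_bf)\dd\omega$ is nonsingular.
\end{enumerate}
\end{assumption}

Define $\mathbf V_{ab}=V(\Phi_a\one_{(0,2\pi L]},\Phi_b\one_{(0,2\pi L]})$. Let $b_T=\E\nabla l_W(\theta_0)$, whose entries are $S_T[\tr(\Phi_a(\bar f_T-f))]$.

\begin{theorem}[Asymptotic normality without moments]\label{thm:fixed}
Suppose that Assumption~\ref{as:fixed} holds and that $M_T/T\to L$. Then both estimators are consistent, and the following hold.
\begin{enumerate}[(a)]
\item Under (T),
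\begin{equation}\label{eq:an}
\sqrt T(\hat\theta_W-\theta_0)\Rightarrow N(0,\Gamma^{-1}\mathbf V\Gamma^{-1}).
\end{equation}
For arbitrary kernels, \eqref{eq:an} holds if and only if $\sqrt T\,b_T\to0$.
\item For arbitrary kernels, $\sqrt T(\hat\theta_{\rm deb}-\theta_0)\Rightarrow N(0,\Gamma^{-1}\mathbf V\Gamma^{-1})$.
\end{enumerate}
\end{theorem}
\begin{proof}
The matrices $\Psi_\theta^T$ obey the eigenvalue bounds of $\Psi_\theta$. They converge to $\Psi_\theta$ locally uniformly in $(\theta,\omega)$, and so do their first two derivatives for $\theta$ in the ball.

Suppose that weights $\Phi_\theta^T$ converge locally uniformly to a jointly continuous $\Phi_\theta$. For each $\theta$, Theorem~\ref{thm:clt}(a) and \eqref{eq:fejer} give
\[
A_T(\Phi_\theta^T)\to\frac1{2\pi}\int_0^{2\pi L}\tr(\Phi_\theta f)\,\dd\omega\quad\text{in probability}.
\]
Since $\per$ is positive semidefinite, $|A_T(\Phi)|\le A_T(\Id)\max_p|\Phi(\omega_p)|$, and $A_T(\Id)=O_P(1)$. A finite net therefore makes the convergence uniform on compact sets of $\theta$. It follows that $l$ converges in probability, uniformly on $\Theta$, to
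\[
h(\theta)=\frac1{2\pi}\int_0^{2\pi L}\big(\tr(\Psi_\theta^{-1}f)+\log\det\Psi_\theta\big)\dd\omega,
\]
and that $\nabla^2l\to\nabla^2h$ uniformly on the ball. By \eqref{eq:kl} and identifiability, $\theta_0$ is the only minimiser of the continuous function $h$. Hence $\tilde\theta\to\theta_0$ in probability.

Next, $\nabla^2h(\theta_0)=\Gamma$. With probability tending to one we have $\nabla l(\tilde\theta)=0$, and then Taylor's formula gives
\begin{equation}\label{eq:expansion}
(\Gamma+o_P(1))\sqrt T(\tilde\theta-\theta_0)=-U_T-\sqrt T\,\E\nabla l(\theta_0),\qquad U_T=\sqrt T\big(\nabla l(\theta_0)-\E\nabla l(\theta_0)\big).
\end{equation}
The step functions of the weights in \eqref{eq:score} at $\theta_0$ converge in $L^1\cap L^2$ to $\Phi_a\one_{(0,2\pi L]}$. Thus $U_T\Rightarrow N(0,\mathbf V)$ by Theorem~\ref{thm:clt}(a).

For the debiased estimator, $\Psi^T_{\theta_0}=\bar f_T$, so $\E\nabla l(\theta_0)=0$. This proves (b). For the Whittle estimator, \eqref{eq:expansion} shows that \eqref{eq:an} is equivalent to $U_T+\sqrt Tb_T\Rightarrow N(0,\mathbf V)$. As $b_T$ is deterministic, this is equivalent to $\sqrt Tb_T\to0$. Under (T), that limit follows from \eqref{eq:cs} and Theorem~\ref{thm:bias}.
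\end{proof}

\begin{remark}
The covariance in \eqref{eq:an} is that of Theorem 3.3 of \citet{Tang2026}, and their moment condition implies (T) by Proposition~\ref{prop:tail}(a). Their H\"older conditions and their rate for $M_T/T-L$ are not needed, because the proof never compares a Riemann sum with an integral at the scale $T^{-1/2}$. Both theorems need $\Gamma$ to be nonsingular, which identifiability alone does not guarantee.
\end{remark}

Condition (T) cannot be relaxed even when the kernel is known and only the mean intensity is estimated.

\begin{theorem}[Sharpness of the tail condition]\label{thm:sharp}
Let $D=1$, $\nu=1/2$, $\lambda=1$ and $M_T=\lfloor LT\rfloor$ with $0<L<\infty$. For a kernel $g$, consider the model $\Psi_\theta=\theta|1-\hat g/2|^{-2}$, $\theta\in[1/2,2]$, which satisfies Assumption~\ref{as:fixed} with $\theta_0=1$.
\begin{enumerate}[(a)]
\item Let $a_j\ge0$ with $\sum_ja_j=\infty$. There is a bounded kernel with $a_j(g)\le a_j$ for all $j$ such that $\sqrt T|\hat\theta_W-\theta_0|\to\infty$ in probability along a sequence $T=T_k\to\infty$.
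\item The same divergence occurs for a bounded kernel with finite moments of every order less than $1/2$.
\item For any positive $r_T\to0$, there is a bounded kernel such that $|\hat\theta_W-\theta_0|/r_T\to\infty$ in probability along a sequence $T=T_k\to\infty$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. Together, Theorems~\ref{thm:fixed} and~\ref{thm:sharp} show that bounds $a_j(g)\le a_j$ guarantee \eqref{eq:an} if and only if $\sum_j a_j<\infty$.

\subsection{Whittle estimators on a growing band}\label{sec:growing}
As $\omega\to\infty$, $f(\omega)$ tends to $\Lambda$. On a growing band the contrast therefore diverges, and so does its curvature in the direction of the mean intensity. We separate that direction by writing $\theta=(\xi,\eta)$, where $\xi$ is a candidate for $\lambda$ and $\eta$ parametrises the kernel matrix:
\[
\Psi_\theta=R_\eta\Diag(\xi)R_\eta^H,\qquad R_\eta=(\Id-\hat K_\eta)^{-1}.
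\]

\begin{assumption}\label{as:growing}\leavevmode
\begin{enumerate}[(1)]
\item $\Theta\subset(0,\infty)^D\times\R^{d-D}$ is a compact rectangle with interior point $\theta_0=(\lambda,\eta_0)$, and $K=K_{\eta_0}$. Each $K_\eta$ is a nonnegative matrix function on $(0,\infty)$ whose integral has spectral radius smaller than $1$.
\item For some $\kappa>2/3$, $\hat K_\eta(\omega)$ and its $\eta$-derivatives up to order $d+2$ are jointly continuous and bounded by $C(1+|\omega|)^{-\kappa}$.
\item If $\eta\ne\eta_0$, then $\Psi_{(\lambda,\eta)}\not\equiv f$. With $\Phi_a=\partial_{\eta_a}\Psi_\theta^{-1}|_{\theta=\theta_0}$, the matrix with entries $\Gamma^\infty_{ab}=(2\pi)^{-1}\int_0^\infty\tr(\Phi_af\Phi_bf)\dd\omega$ is nonsingular.
\end{enumerate}
\end{assumption}

Let $B_a$ be the inverse Fourier transform of $\partial_{\eta_a}\hat K_{\eta}|_{\eta=\eta_0}$. By the Hausdorff--Young inequality, $K$ and $B_a$ lie in $L^2\cap L^3$. Moreover $B_a$ is real and vanishes on the negative axis, being an $L^2$ limit of difference quotients of $K_\eta$. Let $Z_i(t)$ be the vector whose $a$-th entry is the $i$-th component of $\int_{s<t}B_a(t-s)\dd\tN(s)$. It is the gradient of $\lambda_i^*(t)$ in $\eta$ when the mean intensity is held fixed. With $e_i$ the $i$-th unit vector, put
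\[
\zeta_i(t)=\begin{pmatrix}(\Id-\nu)^{-1}e_i\\ \lambda_i^{-1}(\Gamma^\infty)^{-1}Z_i(t)\end{pmatrix},\qquad
\Sigma_\infty=\sum_{i=1}^D\E\big[\lambda_i^*(0)\zeta_i(0)\zeta_i(0)^\top\big].
\]

\begin{theorem}[Asymptotic normality on a growing band]\label{thm:growing}
Suppose that Assumption~\ref{as:growing} holds and that $M_T/T\to\infty$. Then $\Sigma_\infty$ is finite, $\Gamma^\infty=\sum_i\lambda_i^{-1}\E[Z_i(0)Z_i(0)^\top]$, and
\[
\sqrt T(\hat\theta_{\rm deb}-\theta_0)=\frac1{\sqrt T}\sum_{i=1}^D\int_0^T\zeta_i(t)\,\dd W_i(t)+o_P(1)\ \Rightarrow\ N(0,\Sigma_\infty).
\]
Under (T$^*$), the same holds for $\hat\theta_W$.
\end{theorem}

The proof is in Appendix~\ref{app:growing}.

\begin{remark}
There is no upper restriction on $M_T$, and the limit does not depend on its growth rate. The leading term is the linearised solution of the least squares equation $\sum_i\lambda_i^{-1}\int_0^T\nabla_\theta\lambda_i^*\,\dd W_i=0$. In contrast to $\mathbf V$, the matrix $\Sigma_\infty$ involves no cumulants of order four.
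\end{remark}

\section{Examples}\label{sec:examples}
We now check the assumptions for the two standard families of heavy-tailed kernels.

\subsection{Fractional Hawkes processes}
The Mittag-Leffler density with exponent $\beta\in(0,1]$ and rate $c>0$ is completely monotone \citep{Pillai1990}, and its transform is
\[
\hat g(\omega)=(1+z)^{-1},\qquad z=(\ii\omega/c)^\beta .
\]
By Proposition~\ref{prop:tail}(b), condition (T) holds for every $\beta$, and (T$^*$) holds whenever $g\in L^2$. Since $\re z\ge0$, we have $|1+z|\ge\max\{1,|z|\}$. On compact parameter sets, each derivative of $\hat g$ of order $r\ge1$ in $(\beta,c)$ is therefore bounded by
\[
C\big(1+\big|\log|\omega|\big|\big)^r\min\{|z|,|z|^{-1}\}.
\]
These derivatives are thus bounded and jointly continuous, including at $\omega=0$. They are $O(|\omega|^{-\kappa})$ for every $\kappa$ below the smallest exponent in the parameter set.

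Hence the smoothness requirements of Assumption~\ref{as:fixed} hold for all multivariate fractional Hawkes models. Those of Assumption~\ref{as:growing} hold when all exponents exceed $2/3$. In one dimension we can also verify identifiability and nonsingularity.

\begin{corollary}\label{cor:frac}
Consider the univariate fractional Hawkes model with $\theta=(\xi,\nu,\beta,c)$ in a compact rectangle $\Theta\subset(0,\infty)\times(0,1)^2\times(0,\infty)$, and let the true parameter be an interior point. If $M_T/T\to L\in(0,\infty)$, then \eqref{eq:an} holds. If $M_T/T\to\infty$ and $\beta>2/3$ on $\Theta$, then $\sqrt T(\hat\theta_W-\theta_0)\Rightarrow N(0,\Sigma_\infty)$.
\end{corollary}
\begin{proof}
The function $\Psi_\theta=\xi|1+z|^2/|1-\nu+z|^2$ and its gradient in $\theta$ are real analytic in $\omega>0$. An identity on a band therefore extends to $(0,\infty)$. We have $\Psi_\theta(0)=\xi(1-\nu)^{-2}$, and as $\omega\to\infty$,
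\[
\log\Psi_\theta(\omega)=\log\xi+2\nu\cos(\pi\beta/2)(c/\omega)^\beta+O(\omega^{-2\beta}).
\]
These relations determine $\xi$, $\nu$, $\beta$ and $c$ in turn, which gives identifiability.

If $\Gamma$ or $\Gamma^\infty$ is singular, then $v^\top\nabla\log\Psi_{\theta_0}\equiv0$ for some $v\ne0$. Letting $\omega\to\infty$ gives $v_\xi=0$, and letting $\omega\to0$ then gives $v_\nu=0$. The expansion comes from a convergent series in $1/z$, so it can be differentiated in $\theta$. At infinity, the $\beta$-derivative has exact order $\omega^{-\beta}\log\omega$ and the $c$-derivative has exact order $\omega^{-\beta}$. Hence $v_\beta=v_c=0$, a contradiction.
\end{proof}

\begin{remark}
The value $2/3$ is where the limiting covariance ceases to exist. The function $B_a$ belonging to $\nu$ is $g$ itself. By \eqref{eq:cum}, the third cumulant measure dominates $\lambda$ times Lebesgue measure on the diagonal. The corresponding entry of $\E[\lambda^*(0)Z(0)Z(0)^\top]$ is thus at least $\lambda\nu\int g^3$. Since $g(x)$ has order $x^{\beta-1}$ at zero, this is infinite for $\beta\le2/3$.
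\end{remark}

\subsection{Omori kernels}
Let $g(x)=\beta c^\beta(c+x)^{-1-\beta}$ with $\beta,c>0$. This kernel is bounded and decreasing, so (T$^*$) holds. On compact parameter sets, $g$ and each of its parameter derivatives have bounded $L^1$ norm and bounded variation in $x$. Their transforms are jointly continuous and $O((1+|\omega|)^{-1})$. Theorems~\ref{thm:fixed} and~\ref{thm:growing} therefore apply, for every $\beta>0$, to any identifiable and nonsingular model built from such kernels.

\section{Discussion and outlook}\label{section_conclusion}\label{sec:discussion}
The weight of a kernel's tail is no obstacle to Whittle inference. What can destroy the $\sqrt T$ rate is the concentration of that weight at a sparse set of lags, which the Fourier grid then folds back onto the origin. Condition (T) excludes this. Debiasing removes the effect altogether, at the cost of computing $F_T*\Psi_\theta$.

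Two questions remain open. First, Theorem~\ref{thm:growing} does not cover Mittag-Leffler exponents $\beta\le2/3$. For these we have a limit law on every bounded band but none on a growing band, and the divergence of $\Sigma_\infty$ suggests that the rate then depends on $M_T$. Second, all our results are asymptotic, and we have not compared the two estimators or the choices of band in finite samples.

\appendix
\section{Quadratic forms and the spectral empirical process}\label{app:clt}
\subsection{A variance inequality}
For a real $D\times D$ matrix function $q$ on $\R^2$, put
\[
Q(q)=\iint\dd\tN(t)^\top q(t,s)\,\dd\tN(s),\qquad\bar Q(q)=Q(q)-\E Q(q),\qquad q^\circ=q\one_{\{t\ne s\}}.
\]
Define the finite measure $m=\langle|\mathcal C|^2\sum_{x,y\in\mathcal C}\delta_{\tau_x-\tau_y}\rangle$. By (C2) and Young's inequality,
\[
m(\dd u)=\nn_3\delta_0(\dd u)+m_1(u)\dd u,\qquad\|m_1\|_3\le\nn_4\max_g\|g\|_3 .
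\]
Finally, set
\[
\|q\|_*^2=\iint|q(t,s)|^2\dd t\,\dd s+\iint|q(s+u,s)|^2\,m(\dd u)\,\dd s .
\]

\begin{lemma}\label{lem:var}
For bounded $q$ and $h$ with bounded support, $\E\bar Q(q)^2\le C\|q\|_*^2$ and $\var\int h^\top\dd\tN\le C\|h\|_2^2$.
\end{lemma}
\begin{proof}
It suffices to treat one entry $q_{ij}$. Since $\tN$ is centred, the variance is the integral of $q_{ij}(t_1,t_2)q_{ij}(t_3,t_4)$ against
\[
\dd C_{ijij}(t_1,t_2,t_3,t_4)+\dd C_{ii}(t_1,t_3)\,\dd C_{jj}(t_2,t_4)+\dd C_{ij}(t_1,t_4)\,\dd C_{ji}(t_2,t_3).
\]
These measures are nonnegative. Bound the integrand by half the sum of the squares of its two factors. Under the first measure, \eqref{eq:cum} shows that $(t_1,t_2)$ and $(t_3,t_4)$, each written as $(s+u,s)$, have marginals at most $m(\dd u)\dd s$. Under each of the other two, (C1) shows that their marginals are at most $\nn_2^2$ times Lebesgue measure. The linear statistic is handled in the same way.
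\end{proof}

We extend both centred statistics by continuity. By truncation, the extensions agree with the centred pathwise integrals whenever those converge absolutely in $L^1(\mathrm P)$.

For a function $k$ on $\R$, write $k^{[T]}(t,s)=k(t-s)\one_{[0,T]}(t)$ and $\|k\|_{2,3}=\|k\|_2+\|k\|_3$. If the kernels are in $L^3$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|(k^{[T]})^\circ\|_*^2=T\int|k|^2(1+m_1)\,\dd u\le CT\|k\|_{2,3}^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:clt}}
\emph{Step 1: variance bounds.} Put
\[
k_T(u)=\frac1T\sum_{p=1}^{M_T}\re\big(\Phi_T(\omega_p)e^{\ii\omega_pu}\big),\qquad q_T(t,s)=k_T(t-s)\one_{[0,T]^2}(t,s).
\]
Then $TA_T(\Phi_T)=Q(q_T)$. No two events coincide, so the diagonal contributes $\sum_i[k_T(0)]_{ii}N_i([0,T])$ to $Q(q_T)$. Hence $TA_T^\circ(\Phi_T)=Q(q_T^\circ)$.

The function $k_T$ has period $T$. The Hausdorff--Young inequality for Fourier series gives
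\[
\|k_T\|_{L^{r'}[-T,T]}\le C\|\Phi_T^\sharp\|_r,\qquad1\le r\le2,\quad 1/r+1/r'=1,
\]
where the powers of $T$ cancel. Now
\[
\|q_T\|_*^2\le T\int_{[-T,T]}|k_T|^2\,(\dd u+m(\dd u)),\qquad\|q_T^\circ\|_*^2\le T\int_{-T}^T|k_T|^2(1+m_1)\,\dd u .
\]
Use $r=2$ and $r=1$ in the first integral, and $r=2$ and $r=3/2$ in the second. Lemma~\ref{lem:var} then gives both variance bounds. They remain true for summable weights with $M_T=\infty$.

\emph{Step 2: smooth weights.} Let $\Phi=\hat\varphi$, where $\varphi$ is real, smooth, supported in $[-\ell,\ell]$ and satisfies $\varphi(-u)=\varphi(u)^\top$. Take $M_T=\infty$ and put $k=\varphi/2$. Poisson summation gives
\[
k_T(u)=\sum_{j\in\mathbb Z}k(u+jT)-\frac{\hat k(0)}T .
\]
Thus $q_T-k^{[T]}$ is the sum of a constant $O(1/T)$ on $[0,T]^2$ and a bounded function supported within bounded distance of the corners of that square. So $\|q_T-k^{[T]}\|_*=O(1)$. Also, $Q((k^{[T]})^\circ)=Q(k^{[T]})-\sum_ik_{ii}(0)N_i([0,T])$. It therefore suffices to study the variables $Q(k^{[T]})$ and $\tN_i([0,T])$ jointly.

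Consider a joint cumulant of $r\ge2$ of these variables. Form a table with one row for each, listing its one or two integration variables. By the product theorem \citep[Theorem 2.3.2]{Brillinger2001}, the cumulant is a sum over the indecomposable partitions of this table of integrals against products of cumulant measures, one for each block. Singleton blocks contribute zero. The integrand is bounded, all variables lie in $[-\ell,T+\ell]$, and two variables in the same row are within distance $\ell$.

By indecomposability, we can order the blocks so that each block after the first shares a row with an earlier one. Integrate from the last block to the first. Given the earlier blocks, a later block has one variable confined to an interval of length $2\ell$, so by (C1) it contributes $O(1)$. The first block contributes $O(T)$. Hence the cumulant is $O(T)$, and after division by $T^{r/2}$ it tends to zero for $r\ge3$.

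For $r=2$, integrate out the common translation. Dominated convergence shows that each covariance divided by $T$ has a limit. For $Q(k^{[T]})$ the limit is
\[
\frac1{\pi}\int_\R\tr(\hat kf\hat kf)\,\dd\omega+\sum_{j_1,\dots,j_4}\int k_{j_1j_2}(u_1-u_2)k_{j_3j_4}(u_3)\,\dd C^{\rm red}_{j_1j_2j_3j_4}(u_1,u_2,u_3).
\]
This equals $V(\Phi,\Phi)$, by Fourier inversion, the relation $\Phi(-\omega)=\Phi(\omega)^\top$ and the symmetry of cumulants. The method of cumulants now proves both limit statements for smooth weights.

\emph{Step 3: approximation.} For $r=1$ and $r=3/2$, the functions $\hat\varphi$ of Step 2 are dense among the Hermitian functions in $L^r\cap L^2(0,\infty)$. To see this, extend by $\Phi(-\omega)=\overline{\Phi(\omega)}$ and use the density of $C_c^\infty$ in the Schwartz space. The step functions of $\hat\varphi$ converge to $\hat\varphi$ in these norms.

By Step 1, replacing $\Phi_T$ by $\hat\varphi$ changes the normalised statistic by a variable whose $L^2(\mathrm P)$ norm has upper limit at most $C(\|\Phi-\hat\varphi\|_r+\|\Phi-\hat\varphi\|_2)$, where $\Phi=\lim\Phi_T^\sharp$. Hence the covariances converge, and asymptotic normality follows from \citet[Theorem 3.2]{Billingsley1999}. In (a) the limiting variance is $V(\Phi,\Phi)$, because $V$ is continuous on $L^1\cap L^2$. \qed

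\medskip
We record a by-product in case (b). Let $k_\Phi(u)=(2\pi)^{-1}\int_0^\infty\re(\Phi(\omega)e^{\ii\omega u})\dd\omega$, understood in $L^2$. The Hausdorff--Young inequality gives $\|k_\Phi\|_{2,3}\le C(\|\Phi\|_2+\|\Phi\|_{3/2})$. By \eqref{eq:holder} and Steps 2 and 3,
\begin{equation}\label{eq:byproduct}
T\big(A_T^\circ(\Phi_T)-\E A_T^\circ(\Phi_T)\big)=\bar Q\big((k_\Phi^{[T]})^\circ\big)+o_{L^2}(\sqrt T),
\end{equation}
where $o_{L^2}(\sqrt T)$ denotes a variable whose $L^2(\mathrm P)$ norm is $o(\sqrt T)$.

\subsection{Martingale approximation}
Let $B\in L^2\cap L^3$ be a real matrix function vanishing on $(-\infty,0]$. Define
\begin{gather*}
Y_B(t)=\int B(t-s)\dd\tN(s),\qquad\mathcal M_T(B)=\int_0^TY_B(t)^\top\Lambda^{-1}\dd W(t),\\
\Phi_B=-(\Id-\hat K)^H\Lambda^{-1}\hat B-\hat B^H\Lambda^{-1}(\Id-\hat K),\qquad\alpha_i(B)=\int[K(v)^\top\Lambda^{-1}B(v)]_{ii}\,\dd v,
\end{gather*}
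taking a predictable version of $Y_B$.

\begin{proposition}\label{prop:mart}
Let the kernels be in $L^3$. Then $\E[\lambda_i^*(0)|Y_B(0)|^2]\le C\|B\|_{2,3}^2$ and
\[
\tN([0,T])=(\Id-\nu)^{-1}W([0,T])+o_{L^2}(\sqrt T).
\]
If $\Phi_T^\sharp\to\Phi_B$ in $L^{3/2}\cap L^2$, then
\[
T\big(A_T^\circ(\Phi_T)-\E A_T^\circ(\Phi_T)\big)+\alpha(B)^\top\tN([0,T])=-\mathcal M_T(B)+o_{L^2}(\sqrt T).
\]
\end{proposition}
\begin{proof}
First let $B$ be bounded with bounded support, and let $Y$ be a component of $Y_B(0)$. Then $\E[\lambda_i^*(0)Y^2]=\lambda_i\E Y^2+\mathrm{cum}(\lambda_i^*(0),Y,Y)$. The first term is at most $C\|B\|_2^2$. By (C1) and H\"older's inequality, the second is at most $C\|K\|_3\|B\|_3^2$. Fatou's lemma extends the bound to all $B$. The martingale isometry then gives $\E\mathcal M_T(B)^2\le CT\|B\|_{2,3}^2$.

We will use that $\int|\one_{[0,T]}(t+v)-\one_{[0,T]}(t)|\dd t=2\min\{|v|,T\}$, and that by dominated convergence
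\[
\epsilon(T):=\int|K(v)|\min\{v,T\}^{1/2}\dd v=o(\sqrt T).
\]
We have $W([0,T])=\tN([0,T])-\int h_T(s)\dd\tN(s)$ with $h_T(s)=\int K(v)\one_{[0,T]}(s+v)\dd v$. Minkowski's inequality gives $\|h_T-\nu\one_{[0,T]}\|_2\le C\epsilon(T)$. Lemma~\ref{lem:var} now yields the second assertion.

For the third, put
\[
\psi(u)=-\Lambda^{-1}B(u)+\int K(v)^\top\Lambda^{-1}B(v+u)\,\dd v .
\]
Then $\|\psi\|_{2,3}\le C\|B\|_{2,3}$ and $\Phi_B=\hat\psi+\hat\psi^H$, so $k_{\Phi_B}(u)=(\psi(u)+\psi(-u)^\top)/2$. Exchanging $t$ and $s$ turns $\psi(s-t)^\top\one_{[0,T]}(t)$ into $\psi(t-s)\one_{[0,T]}(s)$ without changing $\bar Q$. Off the diagonal, this function differs from $\psi^{[T]}$ by one whose squared seminorm is
\[
2\int|\psi(u)|^2\min\{|u|,T\}(1+m_1(u))\,\dd u=o(T).
\]
By \eqref{eq:byproduct}, it thus remains to prove
\begin{equation}\label{eq:remain}
\bar Q\big((\psi^{[T]})^\circ\big)+\alpha(B)^\top\tN([0,T])+\mathcal M_T(B)=o_{L^2}(\sqrt T).
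\end{equation}

Each term of \eqref{eq:remain} is linear in $B$ and has norm at most $C\sqrt T\|B\|_{2,3}$. We may therefore assume that $B$ is bounded with bounded support. Since $\psi_{ii}(0)=\alpha_i(B)$, the first two terms then add up to $\bar Q(\psi^{[T]})$. Substitute the definition of $W$ into $\mathcal M_T(B)$ and apply Fubini's theorem, which is justified because $K,B\in L^1\cap L^2$. As $\E\mathcal M_T(B)=0$, we obtain $\mathcal M_T(B)=-\bar Q(\psi^{[T]})-\bar Q(q)$, where
\[
q(t,s)=\int\big(\one_{[0,T]}(t+v)-\one_{[0,T]}(t)\big)K(v)^\top\Lambda^{-1}B(v+t-s)\,\dd v .
\]
The integral $\int|B(v+u)|^2(\dd u+m(\dd u))$ is bounded in $v$. So Minkowski's inequality gives $\|q\|_*=O(\epsilon(T))$, and \eqref{eq:remain} follows from Lemma~\ref{lem:var}.
\end{proof}

\section{Results concerning the bias}
\subsection{Proof of Theorem~\ref{thm:bias}}\label{app:bias}
For a real function $h\in L^1$, Parseval's identity gives
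\[
\|h\|_{(T)}^2:=\sum_{p\in\mathbb Z}|\hat h(\omega_p)|^2=T\int_0^T\Big|\sum_{k\in\mathbb Z}h(u+kT)\Big|^2\dd u ,
\]
where both sides may be infinite. The first expression shows that this seminorm does not increase under convolution with a probability density, and is unchanged when a convolution factor is reflected. The second shows that it is monotone on nonnegative functions. It also shows, by the Cauchy--Schwarz inequality, that
\begin{equation}\label{eq:support}
\|h\|_{(T)}\le(T+\ell)^{1/2}\|h\|_2\quad\text{if $h$ is supported in an interval of length $\ell$.}
\end{equation}

Let $\chi$ be a probability measure. Since $w_T$ is even and subadditive, nonnegative functions $h_r$ satisfy
\[
w_T\cdot(h_1*\dots*h_n)\le\sum_{r=1}^nh_1*\dots*(w_Th_r)*\dots*h_n .
\]
By \eqref{eq:cum} and (C2), $\gamma_{ij}$ is a mixture of such convolutions. A cluster contributes at most $|\mathcal C|^2$ of them, each with at most $|\mathcal C|$ factors. Minkowski's inequality therefore gives
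\begin{equation}\label{eq:transfer}
\|(w_T\gamma_{ij})*\chi\|_{(T)}\le\nn_3\max_g\|(w_Tg)*\chi\|_{(T)} .
\end{equation}

Suppose $M_T\le L'T$. Let $\chi$ be uniform on $[0,\delta]$ with $\delta=\min\{1,1/(2L')\}$. Then $|\hat\chi(\omega_p)|\ge2/\pi$ for $1\le p\le M_T$. By \eqref{eq:fejer} and \eqref{eq:transfer}, $\Delta_T\le C\max_g\|(w_Tg)*\chi\|_{(T)}$. Moreover,
\[
(w_Tg)*\chi\le\delta^{-1}\sum_{n\ge0}w_T(n+1)\,g[n]\,\one_{[n,n+2]} .
\]
By \eqref{eq:support}, the term $n=0$ has seminorm $O(T^{-1/2})$. The terms with $2^j\le n<2^{j+1}$ together have seminorm at most
\[
C(T+2^j)^{1/2}\min\{1,2^j/T\}\,2^{-j/2}a_j(g)\le C\min\{1,2^j/T\}^{1/2}a_j(g).
\]
Summing over $j$ proves the first bound.

For general $M_T$, take $\chi=\delta_0$ in \eqref{eq:transfer}. Applying \eqref{eq:support} to the restrictions of $w_Tg$ to $[0,1)$ and to each $[2^j,2^{j+1})$ gives the second bound. The convergence $\Delta_T\to0$ follows by dominated convergence. \qed

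\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}
Let $\chi$ be the uniform density on $[0,\delta]$ with $\delta=\min\{1,1/(6L)\}$. Let $T_1<T_2<\cdots$ be powers of $2$. Let $\pi_k$ be a measure of mass $\epsilon_k$ on the multiples of $T_k$ that lie in $[T_k,\sqrt{T_{k+1}}]$. Assume that
\[
\epsilon_0:=1-\sum_{k\ge1}\epsilon_k\ge0\quad\text{and}\quad\epsilon_k\sqrt{T_k}\to\infty .
\]
Then $g=\chi*(\epsilon_0\delta_0+\sum_k\pi_k)$ is a bounded kernel.

\begin{lemma}
For this kernel and $T=T_k$, we have $|\hat\theta_W-\theta_0|\ge c_0\epsilon_k$ with probability tending to one as $k\to\infty$.
\end{lemma}
\begin{proof}
Write $g=g_-+g_+$ with $g_+=\chi*\sum_{j\ge k}\pi_j$. The mass $t$ of $g_+$ satisfies $t\ge\epsilon_k$, $t\to0$ and $T^{-1/2}=o(t)$. The function $g_-$ is supported in $[0,2\sqrt T]$, and $g_+$ in $[T,\infty)$. Each $\pi_j$ with $j\ge k$ is carried by multiples of $T$, so
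\[
\hat g_+(\omega_p)=t\hat\chi(\omega_p)\quad\text{for all }p .
\]

Let $\mathcal R=\sum_{n\ge0}2^{-n}g^{*n}$, define $\mathcal R_-$ in the same way from $g_-$, and denote reflection by a prime. The reduced covariance measure is $\mathcal R*\mathcal R'$. The identity $\mathcal R=\mathcal R_-+\frac12g_+*\mathcal R_-*\mathcal R$ gives, in total variation,
\[
\mathcal R*\mathcal R'=\mathcal R_-*\mathcal R_-'+\sigma+\sigma'+O(t^2),\qquad\sigma=\tfrac12\,g_+*\mathcal R_-*\mathcal R_-*\mathcal R_-' .
\]
The measure $\mathcal R_-$ has mass at most $2$ and first moment $O(\sqrt T)$. Hence $\int w_T\,\dd(\mathcal R_-*\mathcal R_-')=O(T^{-1/2})$. Since $1-w_T(x+y)\le|y|/T$ for $x\ge T$, we also have $\int(1-w_T)\dd\sigma=O(T^{-1/2})$. By \eqref{eq:fejer}, uniformly in $p$,
\[
(f-\bar f_T)(\omega_p)=2\re\hat\sigma(\omega_p)+o(t)=t\,|\hat{\mathcal R}_-(\omega_p)|^2\re\big(\hat\chi(\omega_p)\hat{\mathcal R}_-(\omega_p)\big)+o(t).
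\]

The number $\hat{\mathcal R}_-=(1-\hat g_-/2)^{-1}$ has modulus at least $2/3$ and argument in $[-\pi/6,\pi/6]$. On $[0,2\pi L]$, $\hat\chi$ has modulus at least $3/\pi$ and argument in $[-\pi/6,0]$. Thus $(f-\bar f_T)(\omega_p)\ge c_0t$ for $1\le p\le M_T$ and large $k$. In this model $\partial_\theta\Psi_{\theta}^{-1}=-1/f\le-1/4$ at $\theta_0$, so $b_T\ge c_0t$ with a smaller constant. Since $t\sqrt T\to\infty$, the lemma follows from \eqref{eq:expansion}.
\end{proof}

For (a), we may assume $a_j\le1$. Start from $j_1=4$. Given $j_k$, choose $j_k'>j_k$ with $k\le\sum_{j_k\le j<j_k'}a_j\le k+1$, and put $T_k=2^{j_k}$ and $j_{k+1}=2j_k'$. For each $j\in[j_k,j_k')$, let $\pi_k$ spread the mass $a_jT_k^{-1/2}$ evenly over the $2^j/T_k$ multiples of $T_k$ in $[2^j,2^{j+1})$. Then $a_j(g)=a_j$ for these $j$, and $a_j(g)=0$ for all other $j$. Also $k\le\epsilon_k\sqrt{T_k}\le k+1$ and $j_k\ge2^{k+1}$, so $\sum_k\epsilon_k<1$. The lemma gives (a).

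For (b), take $T_1=16$, $T_{k+1}=T_k^2$ and $\pi_k=kT_k^{-1/2}\delta_{T_k}$. Then $\sum_k\epsilon_k<1$, and $\sum_k\epsilon_kT_k^\alpha<\infty$ for every $\alpha<1/2$.

For (c), take $\pi_k=2^{-k}\delta_{T_k}$, with $T_k$ so large that $T_{k+1}\ge T_k^2$, $T_k\ge8^k$ and $r_{T_k}\le4^{-k}$. \qed

\section{Proof of Theorem~\ref{thm:growing}}\label{app:growing}
We may assume $2/3<\kappa<1$. Put $L_T=M_T/T$ and $\varrho(\omega)=(1+|\omega|)^{-\kappa}$. Then
\[
S_T[1]=L_T,\qquad S_T[\varrho]=O(L_T^{1-\kappa}),\qquad S_T[\varrho^{3/2}]+S_T[\varrho^2]=O(1).
\]
We treat both estimators at once and write $\tilde\theta=(\tilde\xi,\tilde\eta)$. Let $E_i=e_ie_i^\top$.

\emph{Step 1: uniform bounds.} The matrix $R_\eta$ is dominated entrywise by $(\Id-\hat K_\eta(0))^{-1}$, and $R_\eta^{-1}$ is bounded. So the eigenvalues of $\Psi_\theta^T$ lie in a fixed compact subset of $(0,\infty)$. Define $H_\theta^T$ and $G_\theta^T$ by
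\[
\Psi_\theta^T=\Diag(\xi)+H_\theta^T,\qquad(\Psi_\theta^T)^{-1}=\Diag(\xi)^{-1}+G_\theta^T .
\]
These two functions and their $\theta$-derivatives up to order $d+2$ are $O(\varrho)$, uniformly in $\theta$ and $T\ge1$. For $H_\theta:=\Psi_\theta-\Diag(\xi)$, this follows from $R_\eta-\Id=\hat K_\eta R_\eta$ and Assumption~\ref{as:growing}(2). Convolution with $F_T$ preserves the bound, because $\varrho(\omega-x)\le\varrho(\omega)(1+|x|)^\kappa$ and $\int F_T(x)(1+|x|)^\kappa\dd x\le C$. The bound passes to $G_\theta^T=-\Diag(\xi)^{-1}H_\theta^T(\Psi_\theta^T)^{-1}$ by the product rule. All these derivatives converge locally uniformly to their unsmoothed versions.

We will use the decomposition
\begin{equation}\label{eq:resid}
\per-\Psi_\theta^T=\Diag(\hat\lambda-\xi)+(\per-\hat\Lambda-H_{\theta_0}^T)-(H_\theta^T-H_{\theta_0}^T),
\end{equation}
whose last term is $O(\varrho\,|\theta-\theta_0|)$. For the middle term, put
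\[
\Xi_T(\Phi)=S_T[\tr(\Phi(\per-\hat\Lambda-H_{\theta_0}^T))].
\]
This differs from $A_T^\circ(\Phi)$ by a constant. Its mean is zero for the debiased estimator. For the Whittle estimator, its mean is $o(T^{-1/2})\|\Phi^\sharp\|_2$ by \eqref{eq:cs}, Theorem~\ref{thm:bias} and (T$^*$). Theorem~\ref{thm:clt}(b) and \eqref{eq:sobolev} now give
\begin{equation}\label{eq:xibounds}
\Xi_T(E_i)=O_P(L_T^{2/3}T^{-1/2}),\qquad\sup_{\theta\in\Theta}|\Xi_T(\partial^\alpha G_\theta^T)|=O_P(T^{-1/2})\quad(|\alpha|\le2).
\end{equation}

\emph{Step 2: the mean intensity.} We have $\partial_{\xi_i}(\Psi_\theta^T)^{-1}=-\xi_i^{-2}E_i+\partial_{\xi_i}G_\theta^T$. By \eqref{eq:score}, \eqref{eq:resid} and \eqref{eq:xibounds}, uniformly on $\Theta$,
\[
\partial_{\xi_i}l(\theta)=\xi_i^{-2}L_T(\xi_i-\hat\lambda_i)+O(L_T^{1-\kappa})\big(|\xi-\hat\lambda|+|\theta-\theta_0|\big)+O_P(L_T^{2/3}T^{-1/2}).
\]
By Lemma~\ref{lem:var}, $\hat\lambda-\lambda=O_P(T^{-1/2})$. So with probability tending to one, $(\hat\lambda,\tilde\eta)\in\Theta$. Since $\tilde\theta$ minimises $l$ over a rectangle, we then have $(\tilde\xi_i-\hat\lambda_i)\,\partial_{\xi_i}l(\tilde\theta)\le0$ for each $i$. Dividing by $L_T$ and absorbing the term in $|\tilde\xi-\hat\lambda|$, we obtain
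\[
|\tilde\xi-\hat\lambda|\le CL_T^{-\kappa}|\tilde\theta-\theta_0|+O_P(L_T^{-1/3}T^{-1/2}).
\]
Put $\varepsilon_T=|\tilde\theta-\theta_0|+T^{-1/2}$. Since $\kappa>2/3$, it follows that
\begin{equation}\label{eq:xi}
L_T^{1-\kappa}|\tilde\xi-\hat\lambda|=o_P(\varepsilon_T).
\end{equation}
As $\varepsilon_T$ is bounded, $\tilde\xi\to\lambda$ in probability.

\emph{Step 3: consistency.} Let $\theta'=(\tilde\xi,\eta_0)\in\Theta$. By \eqref{eq:kl},
\[
0\ge l(\tilde\theta)-l(\theta')\ge c_0S_T\big[|\Psi_{\tilde\theta}^T-\Psi_{\theta'}^T|^2\big]+S_T\big[\tr\big((G_{\tilde\theta}^T-G_{\theta'}^T)(\per-\Psi_{\theta'}^T)\big)\big].
\]
By \eqref{eq:resid} and \eqref{eq:xibounds}, the last term is
\[
O(L_T^{1-\kappa}|\tilde\xi-\hat\lambda|)+O_P(T^{-1/2})+O(|\tilde\xi-\lambda|),
\]
which is $o_P(1)$ by Step 2. Hence $\int_0^A|\Psi_{(\lambda,\tilde\eta)}-f|^2\dd\omega\to0$ in probability for every fixed $A$. By identifiability and compactness, for each $\epsilon>0$ there is an $A$ such that $\int_0^A|\Psi_{(\lambda,\eta)}-f|^2\dd\omega$ is bounded away from zero on $|\eta-\eta_0|\ge\epsilon$. Thus $\tilde\theta\to\theta_0$ in probability.

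\emph{Step 4: two integrals.} If $X$ and $X'$ are transforms of $L^2$ functions supported on $[0,\infty)$, then $\int_\R XX'=0$ by Parseval's identity. The functions $\hat B_a$, $X_a=\hat B_aR$ and $R-\Id=\hat KR$ are such transforms, because $R$ is the transform of a finite measure on $[0,\infty)$. We have $\Phi_a=\Phi_{B_a}$, and so
\[
R^H\Phi_aR=-\Lambda^{-1}X_a-X_a^H\Lambda^{-1}.
\]
At $\theta_0$ we also have $\partial_{\eta_b}H_\theta=-f\Phi_bf$ and $\partial_{\xi_i}H_\theta=RE_iR^H-E_i$. Multiplying out gives
\begin{align*}
\tr(\Phi_af\Phi_bf)&=2\re\tr(X_aX_b)+2\re\tr(\Lambda^{-1}\hat B_af\hat B_b^H),\\
\tr(\Phi_a\,\partial_{\xi_i}H_{\theta_0})&=-2\re[\Lambda^{-1}\hat B_a(R-\Id)]_{ii}-2\re[\hat K^H\Lambda^{-1}\hat B_a]_{ii}.
\end{align*}
In each line the first term on the right integrates to zero over $(0,\infty)$. The first line therefore gives $\Gamma^\infty=\sum_i\lambda_i^{-1}\E[Z_i(0)Z_i(0)^\top]$. We also obtain
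\begin{equation}\label{eq:integrals}
\frac1{2\pi}\int_0^\infty\tr(\Phi_a\,\partial_{\eta_b}H_{\theta_0})\dd\omega=-\Gamma^\infty_{ab},\qquad
\frac1{2\pi}\int_0^\infty\tr(\Phi_a\,\partial_{\xi_i}H_{\theta_0})\dd\omega=-\alpha_i(B_a).
\end{equation}

\emph{Step 5: the expansion.} With probability tending to one, $\partial_{\eta_a}l(\tilde\theta)=0$. By \eqref{eq:score} and \eqref{eq:resid}, this equation reads
\[
S_T\big[\tr(\partial_{\eta_a}G_{\tilde\theta}^T\Diag(\hat\lambda-\tilde\xi))\big]+\Xi_T(\partial_{\eta_a}G_{\tilde\theta}^T)-S_T\big[\tr(\partial_{\eta_a}G_{\tilde\theta}^T\,(H_{\tilde\theta}^T-H_{\theta_0}^T))\big]=0 .
\]
The first term is $o_P(\varepsilon_T)$ by \eqref{eq:xi}. The second is $\Xi_T(\partial_{\eta_a}G_{\theta_0}^T)+o_P(T^{-1/2})$ by \eqref{eq:xibounds} and Step 3. In the third, expand around $\theta_0$. The remainder is $O(|\tilde\theta-\theta_0|^2)$, and the coefficients of the linear part converge to the integrals in \eqref{eq:integrals}, by dominated convergence with envelope $C\varrho^2$. Using \eqref{eq:xi} once more, we find
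\begin{align*}
\tilde\xi-\lambda&=\hat\lambda-\lambda+o_P(\varepsilon_T),\\
[\Gamma^\infty(\tilde\eta-\eta_0)]_a&=-\Xi_T(\partial_{\eta_a}G_{\theta_0}^T)-\alpha(B_a)^\top(\hat\lambda-\lambda)+o_P(\varepsilon_T).
\end{align*}
The leading terms are $O_P(T^{-1/2})$ and $\Gamma^\infty$ is nonsingular. Hence $\varepsilon_T=O_P(T^{-1/2})$, and both remainders are $o_P(T^{-1/2})$.

By dominated convergence, $(\partial_{\eta_a}G_{\theta_0}^T)^\sharp\to\Phi_{B_a}$ in $L^{3/2}\cap L^2$. By Step 1, the mean of $\Xi_T(\partial_{\eta_a}G^T_{\theta_0})$ is $o(T^{-1/2})$. Theorem~\ref{thm:clt}(b) thus shows that the leading terms, multiplied by $\sqrt T$, are jointly asymptotically normal and that their covariances converge. By Proposition~\ref{prop:mart}, they equal
\[
T^{-1/2}(\Id-\nu)^{-1}W([0,T])\quad\text{and}\quad T^{-1/2}\mathcal M_T(B_a),
\]
up to errors that tend to zero in $L^2(\mathrm P)$. Since $\mathcal M_T(B_a)$ is the $a$-th entry of $\sum_i\lambda_i^{-1}\int_0^TZ_i\,\dd W_i$, this is the stated expansion. The same proposition shows that $\Sigma_\infty$ is finite. Finally, by stationarity and the martingale isometry, $T^{-1/2}\sum_i\int_0^T\zeta_i\,\dd W_i$ has covariance matrix $\Sigma_\infty$ for every $T$, which identifies the limit. \qed

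\end{document}
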